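\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem*{againone}{Theorem 1}
\newtheorem*{againtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hcb}{H_{\textup{cb}}}

\begin{document}

\title[Bounded cohomology of Le Boudec groups]{Bounded cohomology of Le Boudec groups via branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bargagnati and Bogliolo: Le Boudec's group $G(F,F')$ is boundedly acyclic if $F'$ is 2-transitive, and has infinite dimensional second bounded cohomology otherwise. For the vanishing, a single averaging operator kills any cocycle, by induction on the number of branch points of a tuple of vertices. For the non-vanishing, we count the occurrences of explicit words.
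\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{boundedly acyclic} if its real bounded cohomology is zero in all positive degrees. Amenable groups have this property for a simple reason: averaging one variable of a cocycle against an invariant mean produces a primitive \cite{Joh72}. Non-amenable examples, such as those of \cite{MM85, Mon22}, usually call for other ideas. In the opposite direction, the classical way to produce classes in degree two is to count subwords, as Brooks did for free groups \cite{Bro81}.

This note shows that averaging and counting suffice for the groups $G(F,F')$ of tree automorphisms with almost prescribed local action, introduced by Le Boudec \cite{LB16} (see Section \ref{sec:groups}). We give a new proof of the following result of Bargagnati and Bogliolo \cite[Theorem 1]{BB24}.

\begin{theorem}\label{main}
Let $\Omega=\{1,\dots,d\}$ with $d\geq 3$, and let $F\leq F'\leq\sym(\Omega)$ be such that every $F$-orbit is $F'$-invariant.
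\begin{itemize}
\item[(1)] If $F'$ is 2-transitive, then $\Hcb^n(G(F,F');\R)=0$ for all $n\geq1$.
\item[(2)] If $F'$ is not 2-transitive, then $\Hcb^2(G(F,F');\R)$ has infinite dimension.
\end{itemize}
\end{theorem}

The proof of item (1) in \cite{BB24} rests on the theorem of Bucher and Monod that the aligned chains of a tree yield a resolution \cite{BM19}. That theorem is proved by constructing a bounded chain projection onto aligned chains; Monod later extended it to Euclidean buildings by means of a uniform nerve principle \cite{Mon24}. In order to apply it, Bargagnati and Bogliolo pass to a subgroup of index two, construct a line whose stabilizer is transitive on its edges, and identify the invariant aligned cochains with cochains for this amenable stabilizer.

We keep from \cite{BM19} the idea of exploiting the amenability of a line, but we need none of these steps. We work with all tuples of vertices and imitate the proof for amenable groups, with a mean that depends on the tuple. If the convex hull of the tuple has branch points, we average over them; if it has none, we average along any line through the tuple. The result need not be a primitive. However, each time we subtract its coboundary, the cocycle vanishes on tuples with one more branch point, and in degree $n$ nothing is left after $n$ steps. This proves the next statement. As in \cite{BM00}, an action on a tree is called \emph{locally $\infty$-transitive} if the stabilizer of each vertex $v$ is transitive on each sphere centered at $v$.

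\begin{theorem}\label{second}
Let $T$ be a locally finite tree with all valences at least two. A locally compact second countable group is boundedly acyclic if it has a locally $\infty$-transitive action on $T$ with open amenable vertex stabilizers.
\end{theorem}

This is a variant of \cite[Theorem 1]{BM19} and \cite[Theorem 2]{BB24}; our contribution is its proof. The only result on bounded cohomology that we quote is the general fact, also used in \cite{BB24}, that it can be computed from an amenable action (Theorem \ref{amenable}).

Item (2) is deduced in \cite{BB24} from the trichotomy of Iozzi, Pagliantini and Sisto for minimal actions on trees \cite{IPS}. We use the same kind of quasimorphisms as \cite{IPS}, and their idea of spelling words with orbits of short segments, but not their theorem or its case analysis. Three well-chosen colors let us write down the quasimorphisms and evaluate them exactly.

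\subsection*{Plan of the paper}
Section \ref{sec:groups} introduces the groups $G(F,F')$ and examines their orbits on segments. Section \ref{sec:bc} contains the background on bounded cohomology and quasimorphisms. The means are constructed in Section \ref{sec:means}, and both theorems are proved in Section \ref{sec:proofs}.

\section{Groups with almost prescribed local action}\label{sec:groups}

Let $T$ be the $d$-regular tree, with vertex set $V$, and color its edges by $\Omega$ so that each color appears once at each vertex. After choosing a base vertex $o$, we can identify $T$ with the Cayley graph of
\[W=\langle\, \Omega \mid i^2=1 \text{ for all } i\in\Omega\,\rangle,\]
where $o=1$ and the edge $\{w,wi\}$ has color $i$. Segments are always geodesic and oriented. The colors along a segment \emph{spell} a reduced word, and $[o,wo]$ spells the reduced word of $w\in W$.

For $g\in\aut(T)$ and $u\in V$, the \emph{local permutation} $\sigma(g,u)\in\sym(\Omega)$ sends the color of each edge $e$ at $u$ to the color of $ge$. We have $\sigma(gh,u)=\sigma(g,hu)\sigma(h,u)$. To construct an automorphism, one can prescribe the image of one vertex and all the local permutations $\sigma_u$, subject only to
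\begin{equation}\label{compatible}
\sigma_u(i)=\sigma_{u'}(i)\quad\text{whenever $\{u,u'\}$ is an edge of color $i$.}
\end{equation}
Indeed, proceeding outwards from the chosen vertex, these data define a locally bijective map of the tree to itself.

\begin{defn}[\cite{BM00, LB16}]
Let $F\leq F'$ be as in Theorem \ref{main}. The group $U(F)$ is the closed subgroup of $\aut(T)$ whose elements have all their local permutations in $F$. The group $G(F,F')$ consists of the automorphisms with all local permutations in $F'$ and all but finitely many in $F$. It carries the group topology for which $U(F)$, with the topology of pointwise convergence, is an open subgroup.
\end{defn}

In the rest of this section $G=G(F,F')$. Note that $W\leq G$, since left multiplications preserve colors. The first lemma is due to Le Boudec \cite[Section 3.1]{LB16} and the second is observed in \cite[Section 5]{BB24}; we include the proofs.

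\begin{lemma}\label{stabilizers}
The group $G$ is locally compact and second countable, and its vertex stabilizers $G_v$ are open and amenable.
\end{lemma}

\begin{proof}
The subgroup $U(F)_v$ is compact, metrizable and open. Let $K_r\leq G_v$ be the subgroup of elements whose local permutations lie in $F$ outside the ball of radius $r$ around $v$. It contains $U(F)_v$ with finite index, because an element of $K_r$ fixing the ball of radius $r+1$ pointwise lies in $U(F)_v$. So $G_v=\bigcup_r K_r$ is an increasing union of compact open subgroups, hence open and amenable. As $V$ is countable, $U(F)_v$ has countable index in $G$, and $G$ is second countable.
\end{proof}

\begin{lemma}\label{spheres}
If $F'$ is 2-transitive, then $G$ is locally $\infty$-transitive.
\end{lemma}

\begin{proof}
The group $F$ is transitive, as it has the same orbits as $F'$. Let $s=(v_0,\dots,v_\ell)$ and $s'$ be segments starting at $v_0$ and spelling $i_1\cdots i_\ell$ and $j_1\cdots j_\ell$. By 2-transitivity, choose $\sigma_{v_k}\in F'$ with $i_k\mapsto j_k$ and $i_{k+1}\mapsto j_{k+1}$ (there is just one condition at each end of $s$). Treat the other vertices $u$ in order of distance from $s$. Each has exactly one neighbor already treated, so we can choose $\sigma_u\in F$ satisfying \eqref{compatible}. The automorphism that fixes $v_0$ and has these local permutations lies in $G$ and sends $s$ to $s'$.
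\end{proof}

Suppose now that $F'$ is not 2-transitive, and write $(i,j)\sim(i',j')$ if these pairs lie in the same $F'$-orbit. Since $d\geq3$, any two ordered pairs of distinct colors are connected through such pairs by changing one coordinate at a time. One of these moves must change the orbit. Exchanging the two coordinates if necessary, we get distinct colors $a,b,c$ with
\begin{equation}\label{colors}
(a,b)\not\sim(a,c).
\end{equation}
Call a segment \emph{alternating} if its colors lie alternately in $\{a\}$ and in $\{b,c\}$, starting with either.

\begin{lemma}\label{words}
Let $s,s'$ be alternating segments, and suppose that both $b$ and $c$ occur in $s$. Then $s'\in Gs$ if and only if $s$ and $s'$ spell the same word.
\end{lemma}

\begin{proof}
Segments spelling the same word differ by an element of $W$. Conversely, let $s'=gs$ with $g\in G$. The local permutations of $g$ lie in $F'$, so each pair of consecutive colors of $s$ is equivalent to the corresponding pair of $s'$.

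The word of $s$ contains $bac$ or $cab$. If the letters $a$ did not occupy the same positions in $s$ and $s'$, this subword would correspond to a subword $aia$ of $s'$. Then $(a,b)\sim(i,a)\sim(a,c)$, against \eqref{colors}. So the letters $a$ match. Every other letter is adjacent to an $a$, and hence matches too, again by \eqref{colors}.
\end{proof}

\section{Bounded cohomology}\label{sec:bc}

Let $G$ be a locally compact group. Given a tuple $x=(x_0,\dots,x_n)$, we write $\partial_ix$ for its \emph{face} obtained by omitting $x_i$. The coboundary of a function on tuples is $\delta f(x)=\sum_i(-1)^if(\partial_ix)$. The \emph{continuous bounded cohomology} $\Hcb^\bullet(G;\R)$ is the cohomology of the complex of bounded continuous functions $G^{\bullet+1}\to\R$ that are invariant under the diagonal left action. Bounded acyclicity always refers to this cohomology.

\begin{thm}[{\cite[Theorem 2]{BM02}, \cite[Theorem 7.5.3]{Mon01}}]\label{amenable}
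Let a locally compact second countable group $G$ act on a non-empty countable set $V$ with open amenable stabilizers. Then $\Hcb^\bullet(G;\R)$ is isomorphic to the cohomology of the complex $(\ell^\infty(V^{\bullet+1})^G,\delta)$.
\end{thm}

The references treat any amenable regular $G$-space. The set $V$, with a probability measure of full support, is such a space by \cite[Proposition 4.3.2]{Zim84} applied to each orbit.

\subsection{Quasimorphisms}
A function $q\colon G\to\R$ is a \emph{quasimorphism} if $q(gh)-q(g)-q(h)$ is bounded on $G^2$. Put $\tilde q(g_0,g_1)=q(g_0^{-1}g_1)$. If $q$ is continuous, then $\delta\tilde q$ defines a class $[q]\in\Hcb^2(G;\R)$, which depends linearly on $q$.

\begin{rem}\label{involutions}
If $[q]=0$, then $q$ is bounded on every subgroup generated by involutions. Indeed, if $\delta\tilde q=\delta\beta$ with $\beta$ bounded and invariant, then $g\mapsto q(g)-\beta(1,g)$ is a homomorphism to $\R$, and so it vanishes on such a subgroup.
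\end{rem}

Let now $G=G(F,F')$, and let $s$ be a segment of length $\ell\geq1$. For $x,y\in V$, let $N_s(x,y)$ be the number of subsegments of $[x,y]$, oriented from $x$ to $y$, that belong to the orbit $Gs$. Set
\[\alpha_s(x,y)=N_s(x,y)-N_s(y,x),\qquad q_s(g)=\alpha_s(o,go).\]
The functions $q_s$ are the \emph{median quasimorphisms} of \cite{IPS}, where the construction is credited to Monod and Shalom.

\begin{lemma}\label{median}
The function $q_s$ is a continuous quasimorphism.
\end{lemma}

\begin{proof}
It is constant on the cosets of the open subgroup $G_o$, hence continuous. A vertex $p\in[x,y]$ is interior to fewer than $\ell$ subsegments of $[x,y]$ of length $\ell$, so $|\alpha_s(x,y)-\alpha_s(x,p)-\alpha_s(p,y)|\leq\ell$. Cut the three sides of the triangle $o,go,gho$ at their common vertex. Since $\alpha_s$ is invariant and antisymmetric, we obtain $|q_s(gh)-q_s(g)-q_s(h)|\leq3\ell$.
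\end{proof}

\section{Branch points and means}\label{sec:means}

In this section $T$ is any tree as in Theorem \ref{second}, with vertex set $V$, and $G$ is a group with a locally $\infty$-transitive action on $T$.

\begin{defn}
A \emph{branch point} of a tuple $x$ of vertices is a vertex of valence at least three in the convex hull of $x$. We denote the set of branch points by $B(x)$.
\end{defn}

Thus $B(x)$ is empty exactly when $x$ lies on a bi-infinite line, that is, when $x$ is aligned in the sense of \cite{BM19}.

\begin{lemma}\label{branch}
Let $x\in V^{n+1}$ with $n\geq1$, and let $y$ be a face of $x$. Then $|B(x)|<n$ and $B(y)\subseteq B(x)$. Moreover, $B(z,y)=B(y)$ for every $z\in B(x)$.
\end{lemma}

\begin{proof}
A finite tree with $k\geq1$ branch points has at least $k+2$ leaves, and the leaves of the hull of $x$ are entries of $x$. This gives the bound. The inclusion holds because the hull of $y$ is contained in that of $x$. If $z\in B(x)$, then at least three components of $T\setminus\{z\}$ contain entries of $x$, so at least two contain entries of $y$. Hence $z$ already lies in the hull of $y$.
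\end{proof}

Fix a non-principal ultrafilter $\omega$ on $\N$. For a line $L$ with geodesic parametrization $\gamma\colon\Z\to V$, define a mean on $\ell^\infty(V)$ by
\[m_L(\varphi)=\lim_{N\to\omega}\frac1{2N+1}\sum_{t=-N}^{N}\varphi(\gamma(t)).\]
Shifting or reversing $\gamma$ does not change the limit, so $m_L$ depends only on $L$.

\begin{lemma}\label{lines}
Let $f\in\ell^\infty(V^{n+1})^G$ with $n\geq1$. If two lines $L,L'$ contain the tuple $y\in V^n$, then $m_L(f(\cdot,y))=m_{L'}(f(\cdot,y))$.
\end{lemma}

\begin{proof}
Choose parametrizations $\gamma,\gamma'$ of $L,L'$ that agree on $\{0,\dots,\ell\}$, where $[\gamma(0),\gamma(\ell)]$ is the hull of $y$. For $t>\ell$, some $g\in G$ fixes $\gamma(0)$ and sends $\gamma(t)$ to $\gamma'(t)$. It sends $\gamma(r)$ to $\gamma'(r)$ for all $0\leq r\leq t$, so it fixes $y$. For $t<0$, argue in the same way with the stabilizer of $\gamma(\ell)$. Thus $f(\gamma(t),y)=f(\gamma'(t),y)$ for all $t\in\Z$.
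\end{proof}

\begin{defn}
For a tuple $x$, let $m_x$ be the uniform average over $B(x)$ if this set is non-empty. Otherwise, choose a line $L$ containing $x$ and let $m_x=m_L$. For $n\geq1$ and $f\in\ell^\infty(V^{n+1})^G$, set
\[hf(y)=m_y(f(\cdot,y)),\qquad y\in V^n.\]
\end{defn}

Clearly $\|hf\|_\infty\leq\|f\|_\infty$. An element $g\in G$ sends $B(y)$ to $B(gy)$ and lines through $y$ to lines through $gy$, and by Lemma \ref{lines} the choice of line does not affect $hf$. Therefore $hf\in\ell^\infty(V^n)^G$.

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{sec:proofs}

We begin with the general vanishing result.

\begin{againtwo}
Let $T$ be a locally finite tree with all valences at least two. A locally compact second countable group is boundedly acyclic if it has a locally $\infty$-transitive action on $T$ with open amenable vertex stabilizers.
\end{againtwo}

\begin{proof}
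Call the group $G$ and fix $n\geq1$. By Theorem \ref{amenable}, we have to show that every cocycle $f\in\ell^\infty(V^{n+1})^G$ has a primitive in $\ell^\infty(V^n)^G$.

\begin{claim}
Let $k\geq0$. If the cocycle $f$ vanishes on all tuples with fewer than $k$ branch points, then the cocycle $f-\delta hf$ vanishes on all tuples with at most $k$ branch points.
\end{claim}

\begin{proof}[Proof of the claim]
Let $x\in V^{n+1}$ with $|B(x)|\leq k$. For every $z\in V$, the equation $\delta f(z,x)=0$ reads $f(x)=\sum_i(-1)^if(z,\partial_ix)$. Applying $m_x$ in the variable $z$ and subtracting $\delta hf(x)$, we get
\[(f-\delta hf)(x)=\sum_{i=0}^n(-1)^i\Big(m_x\big(f(\cdot,\partial_ix)\big)-m_{\partial_ix}\big(f(\cdot,\partial_ix)\big)\Big).\]
We check that each summand is zero. Let $y=\partial_ix$, so that $B(y)\subseteq B(x)$.

Suppose that $B(y)=B(x)$. If this set is non-empty, then $m_x=m_y$. If it is empty, then $m_x$ and $m_y$ are the means of two lines containing $y$, and Lemma \ref{lines} applies.

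Suppose that $B(y)\subsetneq B(x)$, so that $|B(y)|<k$. Each of $m_x$ and $m_y$ averages over vertices $z$ that lie in $B(x)$ or on a line containing $y$. For all such $z$ we have $B(z,y)=B(y)$: in the first case by Lemma \ref{branch}, and in the second because both sets are empty. Hence $f(z,y)=0$ by hypothesis, and both averages are zero.
\end{proof}

For $k=0$ the hypothesis of the claim is vacuous. Set $f_0=f$ and $f_{k+1}=f_k-\delta hf_k$. By induction, $f_k$ vanishes on all tuples with fewer than $k$ branch points. By Lemma \ref{branch} this gives $f_n=0$, that is,
\[f=\delta(hf_0+\dots+hf_{n-1}).\qedhere\]
\end{proof}

\begin{rem}
The only branch point of a non-aligned triple is its median. Coning a triple off at its median also describes the projection of Bucher and Monod in degree two \cite[Section 2]{BM19}. In higher degrees they sum the projections of a tuple $x$ to all the segments $[x_i,x_j]$, and the main work is to verify that this is a chain map. No such verification arises above, since each step only subtracts a coboundary.
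\end{rem}

We now return to the groups $G(F,F')$.

\begin{againone}
Let $\Omega=\{1,\dots,d\}$ with $d\geq 3$, and let $F\leq F'\leq\sym(\Omega)$ be such that every $F$-orbit is $F'$-invariant.
\begin{itemize}
\item[(1)] If $F'$ is 2-transitive, then $\Hcb^n(G(F,F');\R)=0$ for all $n\geq1$.
\item[(2)] If $F'$ is not 2-transitive, then $\Hcb^2(G(F,F');\R)$ has infinite dimension.
\end{itemize}
\end{againone}

\begin{proof}[Proof of Theorem \ref{main}, item (1)]
Lemmas \ref{stabilizers} and \ref{spheres} give the hypotheses of Theorem \ref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item (2)]
Take colors $a,b,c$ as in \eqref{colors}. For $n\geq2$, let
\[w_n=(ac)^2(ab)^n(ac)(ab)\in W,\]
and let $q_n$ be the continuous quasimorphism that Lemma \ref{median} attaches to the segment $[o,w_no]$. We show that, for all $m,n\geq2$ and $k\geq1$,
\begin{equation}\label{values}
q_n(w_m^k)=\begin{cases}k&\text{if }m=n,\\0&\text{if }m\neq n.\end{cases}
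\end{equation}
The segments $[o,w_no]$, $[o,w_m^ko]$ and $[w_m^ko,o]$ are alternating. So, by Lemma \ref{words}, $q_n(w_m^k)$ is the number of occurrences of the word $w_n$ in $w_m^k$, minus the number of its occurrences in $w_m^k$ read backwards. Erasing the letters $a$, with no cancellation afterwards, turns these three words into the strings
\[ccb^ncb,\qquad (ccb^mcb)^k,\qquad (bcb^mcc)^k.\]
In the second string, $cc$ occurs only at the start of each of the $k$ periods, and is followed by a run of exactly $m$ letters $b$. Hence $w_n$ occurs $k$ times in $w_m^k$ if $m=n$, and never otherwise. The third string does not contain $ccbb$, so there are no backward occurrences. This proves \eqref{values}.

Suppose that a finite linear combination $q=\sum_nt_nq_n$ satisfies $[q]=0$. Since $W$ is generated by involutions, $q$ is bounded on $W$ by Remark \ref{involutions}. But $q(w_m^k)=kt_m$ for all $k\geq1$, so every $t_m$ is zero. The classes $[q_n]$, for $n\geq2$, are therefore linearly independent.
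\end{proof}

\end{document}
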